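# Rigidity of spacelike capillary hypersurfaces without stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Ma and Yang proved that a compact *stable* spacelike capillary hypersurface is totally umbilical when its support is a spacelike umbilical hypersurface of *nonnegative* curvature. They left negatively curved supports open. We show that in Minkowski and anti-de Sitter space every compact immersed spacelike capillary hypersurface on any spacelike umbilical support is an umbilical cap, without assuming stability. The same holds for flat and hyperbolic supports in de Sitter space if the boundary components are embedded, or if the hypersurface does not reach the horizon of the support. The method extends to elliptic Weingarten equations. Every positively curved support carries a non-umbilical embedded example, so the curvature range is sharp.

## 1. Introduction

### Setting

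Let $n\ge2$. Let $Q_c$, $c=0,1,-1$, be $(n+1)$-dimensional Minkowski, de Sitter or anti-de Sitter space:
$$Q_0=\mathbb R^{n,1},\qquad Q_1=\{\langle x,x\rangle=1\}\subset\mathbb R^{n+1,1},\qquad Q_{-1}=\{\langle x,x\rangle=-1\}\subset\mathbb R^{n,2}.$$

A *support* is a complete connected spacelike totally umbilical hypersurface $P\subset Q_c$. Write $K_P$ for its constant sectional curvature. By the standard classification (see [MMY, §§3, 7]), $P$ is a slice $\{t=t_0\}$ of an open set
$$U=I\times M\subset Q_c,\qquad \bar g=-dt^2+f(t)^2g_M,$$
from the following list. Here $a$ is a constant nonzero vector.

| $c$ | $K_P$ | $U$ | $M$ | $f$ |
|---|---|---|---|---|
| $0$ | $0$ | $Q_0$ | $\mathbb R^n$ | $1$ |
| $0$ | $<0$ | a component of $\{\langle x,x\rangle<0\}$ | $\mathbb H^n$ | $t$ |
| $-1$ | $<0$ | a component of $\{\langle x,a\rangle^2<1\}$, $\langle a,a\rangle=-1$ | $\mathbb H^n$ | $\sin t$ |
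| $1$ | $<0$ | a component of $\{\langle x,a\rangle>1\}$, $\langle a,a\rangle=1$ | $\mathbb H^n$ | $\sinh t$ |
| $1$ | $0$ | $\{\langle x,a\rangle>0\}$, $\langle a,a\rangle=0$ | $\mathbb R^n$ | $e^t$ |
| $1$ | $>0$ | $Q_1$ | $\mathbb S^n$ | $\cosh t$ |

We orient time by $\partial_t$, call $\partial U$ the *horizon*, and let $\pi:U\to M$ be the projection. Note that $f'/f$ is nonincreasing when $K_P\le0$.

Throughout, $\Sigma^n$ is a smooth compact connected *immersed* spacelike hypersurface with nonempty boundary in $P$. It meets $P$ at a constant angle $\gamma>0$:
$$\langle\nu,N\rangle=-\cosh\gamma\quad\text{on }\partial\Sigma,$$
where $\nu$ and $N$ are the future unit normals of $\Sigma$ and $P$. Let $h=\bar\nabla\nu$ and $H=\operatorname{tr}h$.

We say that $\Sigma$ *leaves $P$ to the past* (resp. *future*) if $t<t_0$ (resp. $t>t_0$) at all interior points near $\partial\Sigma$. We call $\Sigma$ *capillary* if $H$ is constant and $\Sigma$ leaves $P$ to the past or to the future. This is the setting of [MMY], where the side is fixed by their equation (2.1).

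A *cap* is an embedded totally umbilical ball bounded by a geodesic sphere of $P$.

### Previous results

- Ma, Ma and Yang [MMY, Theorem 1.1] proved: *if $c\in\{0,1\}$, $K_P\ge0$, and $\Sigma$ is capillary and stable under volume-preserving variations, then $\Sigma$ is totally umbilical.* Their trace argument loses its sign when $K_P<0$. These three supports are the subject of their Problem 7.1.
- In Minkowski space, Gao proved umbilicity for constant $k$-th mean curvature $H_k$ when $P$ is a hyperplane and $\Sigma$ is a *graph* [G1]. He also proved it when the support is a hyperboloid or a light cone and $\Sigma$ is *strictly convex* and lies in the convex hull of the support [G2]. Chen, Deng, Xie and Yin [CDXY] extended both results to constant $H_k/H_l$.
- Earlier, Alías and Pastor [AP] treated surfaces in $\mathbb R^{2,1}$. López [L] and López and Pyo [LP] studied embedded hypersurfaces in Minkowski space. We claim no novelty for embedded hypersurfaces of constant mean curvature in Minkowski space.

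### New results

**Main Theorem.** *Let $\Sigma$ be capillary and let $K_P\le0$. If $c=1$, assume that each component of $\partial\Sigma$ is embedded, or that $\Sigma\subset U$. Then $\Sigma$ is a cap.*

No stability or convexity is assumed, and for $c\le0$ there is no embeddedness assumption. The Main Theorem follows from Theorems A and B below, which allow more general curvature equations.

Call $\Sigma$ *elliptic Weingarten* if $h\in\mathcal C$ and $F(h)=0$ at every point. Here $\mathcal C$ is an open convex $O(n)$-invariant set of symmetric matrices, and $F:\mathcal C\to\mathbb R$ is smooth and $O(n)$-invariant with positive definite derivative. This includes constant $H$. It also includes constant $H_k/H_l$, $0\le l<k\le n$, with $h$ in the Gårding cone $\Gamma_k$.

**Theorem A.** *An elliptic Weingarten $\Sigma$ is a cap in each of the following cases.*

1. *$c\in\{0,-1\}$ and $P$ is any support.*
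2. *$c=1$, $K_P\le0$ and $\Sigma\subset U$.*
3. *$c=1$, $K_P>0$, the interior of $\Sigma$ misses $P$, and $\pi(\Sigma)$ lies in an open hemisphere.*

In de Sitter space a cap can cross the horizon. An example is a round slice with a small ball cut off by $P$. The next theorem allows this.

**Theorem B.** *Let $c=1$ and $K_P\le0$, and suppose that each component of $\partial\Sigma$ is embedded. Then $\Sigma$ is a cap if either*

1. *$\Sigma$ is elliptic Weingarten and leaves $P$ to the past, or*
2. *$H$ is constant and $\Sigma$ leaves $P$ to the future.*

**Theorem C.** *Every support with $K_P>0$ carries an embedded non-umbilical capillary hypersurface diffeomorphic to $\mathbb S^{n-1}\times[0,1]$, lying on one side of $P$. If $P$ is not totally geodesic, every angle $\gamma>0$ occurs.*

So for embedded capillary hypersurfaces, rigidity without stability holds exactly when $K_P\le0$.

The rigidity question behind [MMY, Problem 7.1] is settled completely for hyperboloids in Minkowski space and for anti-de Sitter space. For hyperbolic supports in de Sitter space one case remains untreated: a hypersurface that both reaches the horizon and has a self-intersecting boundary component.

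### Method

We use the reflection method of Alexandrov [A] and Serrin [S]. See [KP] for space forms and [R] for exterior domains. The observation that reflection can be carried out on an immersed domain goes back to Alexandrov. Our maximization of midpoints is modelled on the Alexandrov function of Korevaar, Kusner and Solomon [KKS].

The Lorentzian input in Theorem A is that $\Sigma$ is automatically a positive graph over an immersed domain. In Theorem B we show that all secants of $\Sigma$ are spacelike, and we start the reflection from a null direction. This lets the comparison pass through the horizon.

## 2. Three lemmas

A spacelike hypersurface in a warped product is locally a graph $t=t_0\pm w(y)$. Fix the sign. For fixed $(y,w,Dw)$, the second fundamental form is a positive multiple of $\pm D^2w$ plus a fixed term. So the Weingarten relation is an elliptic equation
$$\mathcal F(y,w,Dw,D^2w)=0.$$
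By a *solution* we mean a spacelike graph with $h\in\mathcal C$ and $F(h)=0$. The boundary conditions read
$$w=0,\qquad |\nabla w|_{g_M}=f(t_0)\tanh\gamma>0\qquad\text{on }\partial\Sigma. \tag{1}$$
We always extend $w$ smoothly across the boundary.

**Lemma 1.** *Let $w,\tilde w$ be smooth near $p$, with the same value and gradient at $p$. Let $G$ be open with $p\in\overline G$. Suppose both functions are solutions on $\overline G$ and $v=\tilde w-w\ge0$ on $G$.*

*(a) If $p\in G$, then $v=0$ near $p$.*

*(b) If $G$ contains a ball with $p$ on its boundary, then $v=0$ on a nonempty open subset of $G$.*

*Proof.* At $p$, the shape operators of the graphs of $w+\theta v$, $0\le\theta\le1$, form a segment, which lies in $\mathcal C$. By openness, these graphs are spacelike with shape operator in $\mathcal C$ near $p$. Integrating the derivative of $\mathcal F$ in $\theta$ gives
$$Lv:=a^{ij}v_{ij}+b^iv_i+d\,v=0\quad\text{in $G$ near $p$}, \tag{2}$$
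with coefficients continuous near $p$ and $(a^{ij})>0$.

The operator $L_0=L-d^+$ has nonpositive zeroth-order coefficient, and $L_0v\le0$. Now (a) is the strong maximum principle. In (b), take the ball small. Since $Dv(p)=0$, Hopf's lemma forces $v$ to have a zero in the ball, and then $v$ vanishes on the ball. ∎

Call coordinates $y=(y_1,y')$ on $M$ *adapted* if they are of one of these types:

- Cartesian coordinates on $\mathbb R^n$;
- upper half-space coordinates on $\mathbb H^n$, with $y_1$ horizontal;
- coordinates on the hemisphere $\{p_1>0\}\subset\mathbb S^n$, with $y_1=\arctan(p_2/p_1)$ and $y'=(p_3,\dots,p_{n+1})$.

In each case $g_M=A(y')^2dy_1^2+g'(y')$. The reflection $y_1\mapsto2\lambda-y_1$ in the *mirror* $\{y_1=\lambda\}$ is an isometry and maps solutions to solutions.

The next lemma contains the form of Serrin's corner argument that we need.

**Lemma 2.** *Suppose $w>0$ at interior points of $\Sigma$ near $\partial\Sigma$. Let $p,p^*\in\partial\Sigma$ project to mirror images with respect to $\{y_1=\lambda\}$. Let $w$ describe $\Sigma$ near $p$, and let $\tilde w$ describe the reflection of $\Sigma$ near $p^*$. Suppose that $\tilde w\ge w$ on $G=\{w>0,\ y_1>\lambda\}$ near $p$, and that either*

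*(i) $y_1(p)>\lambda$, or*

*(ii) $y_1(p)=\lambda$, $p^*=p$ and $\partial_1w(p)=0$.*

*Then $\tilde w=w$ on a nonempty open subset of $G$.*

*Proof.* Put $v=\tilde w-w$. Both functions are solutions on $\overline G$, since $\tilde w\ge w\ge0$ there.

(i) The function $\tilde w$ is nonnegative on $\{w\ge0\}$ and vanishes at $p$. So $d\tilde w(p)$ is a nonnegative multiple of $dw(p)$. By (1) they are equal, and Lemma 1(b) applies.

(ii) Take $p$ as the origin, so that $\lambda=0$ and $v(y)=w(-y_1,y')-w(y_1,y')$. We first show that
$$v=O(|y|^3). \tag{3}$$
Since $v$ is odd in $y_1$ and $\partial_1w(0)=0$, it suffices to show that $d(\partial_1w)$ vanishes on the tangent space of the mirror at $0$. That space is spanned by $\nabla w$ and the tangent space of $E=\{w=0=y_1\}$.

The vector $\partial_1$ is tangent to $\{w=0\}$ at $0$, and $g_M$ is independent of $y_1$. So (1) gives
$$0=\partial_1|\nabla w|^2=2\,d(\partial_1w)(\nabla w)\quad\text{at }0.$$
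On $\{y_1=0,\ w>0\}$ we have $-2\partial_1w=\partial_1v\ge0$. By continuity, $\partial_1w|_E$ has a maximum at $0$, so its derivative along $E$ vanishes there. This proves (3).

Now consider (2). At $0$ the functions $w$ and $\tilde w$ have the same 2-jet, which is therefore invariant under the reflection. Since $\mathcal F$ is invariant too, $a^{1j}(0)=0$ for $j>1$. After rescaling $y_1$ and changing $y'$ linearly, we may assume that $a^{ij}(0)=\delta^{ij}$ and that $dw(0)$ is a positive multiple of $dy_n$. Set
$$\varepsilon=\frac1{8(n+1)},\qquad q=y_1y_n-\varepsilon|y|^2,\qquad V_r=\{q>0,\ y_1>0,\ |y|<r\}.$$
On $\overline V_r$ we have $y_1,y_n\ge\varepsilon|y|$. Hence $\overline V_r\setminus\{0\}\subset G$ for small $r$.

With $\rho^2=y_1^2+y_n^2$, we have on $V_r$
$$|Dq|^2\ge(1-4\varepsilon)\rho^2,\qquad q\Delta q\ge-n\varepsilon\rho^2,\qquad \rho^2\ge2\varepsilon|y|^2.$$
Therefore, for small $r$,
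$$L_0(q^{5/4})=\tfrac54q^{-3/4}\Big(\tfrac14|Dq|^2+q\Delta q+o(|y|^2)\Big)\ge\tfrac54q^{-3/4}\Big(\tfrac18\rho^2+o(|y|^2)\Big)>0 .$$

Suppose $v>0$ in $G$ near $0$. Then $v\ge\delta q^{5/4}$ on $\partial V_r$ for some $\delta>0$, and hence in $V_r$ by the maximum principle. Along the ray through $(1,0,\dots,0,1)$ this contradicts (3). So $v$ has a zero in $G$ near $0$, and it vanishes near that zero by the strong maximum principle. ∎

**Lemma 3.** *A rotationally symmetric elliptic Weingarten ball in $Q_c$ is totally umbilical.*

*Proof.* In geodesic polar coordinates about the centre,
$$g=dr^2+\varrho(r)^2g_{\mathbb S^{n-1}},\qquad h=\beta(r)\,dr^2+\alpha(r)\varrho(r)^2g_{\mathbb S^{n-1}},$$
with $\alpha(0)=\beta(0)=:\sigma$. The Codazzi equation is $\alpha'=(\varrho'/\varrho)(\beta-\alpha)$.

Integrating $DF$ along the segment from $\sigma\,\mathrm{Id}$ to $h$ gives $\beta-\sigma=-m(\alpha-\sigma)$, with $m(r)>0$ continuous. Hence
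$$(\alpha-\sigma)'=-(1+m)\frac{\varrho'}{\varrho}(\alpha-\sigma).$$
Near $r=0$ we have $\varrho'>0$, so $(\alpha-\sigma)^2$ is nonincreasing and hence zero there. Uniqueness for this linear equation gives $\alpha\equiv\sigma$, and then $\beta\equiv\sigma$. ∎

## 3. Proof of Theorem A

### Step 1. $\Sigma$ lies in $U$

This needs proof only for hyperboloids in $Q_0$ and for supports in $Q_{-1}$. Put $X=x$ in the first case and $X=a+\langle x,a\rangle x$ in the second. Then $\phi=\langle X,X\rangle$ equals $\langle x,x\rangle$ and $\langle x,a\rangle^2-1$, respectively. It is negative on $\partial\Sigma$.

Suppose $\max_\Sigma\phi\ge0$. The maximum is then attained at an interior point $p$, where $X$ is normal to $\Sigma$. A nonzero normal vector is timelike, so $X(p)=0$ and $\phi(p)=0$.

At a zero of $X$ we have $\bar\nabla X=\pm\mathrm{Id}$. Since $\Sigma$ is spacelike, $\phi>0$ on a punctured neighbourhood of $p$ in $\Sigma$, a contradiction. So $\phi<0$ on $\Sigma$, and $\Sigma\subset U$ by connectedness.

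### Step 2. The interior of $\Sigma$ misses $P$

In case 3 this is assumed. In the other cases $k=f'/f$ is nonincreasing.

Suppose $t=t_0$ at an interior point. Then $t$ attains both its maximum $t_+$ and its minimum $t_-$ at interior points $p_\pm$. Comparing with the slices, in orthonormal frames,
$$h(p_+)\le k(t_+)\,\mathrm{Id}\le k(t_-)\,\mathrm{Id}\le h(p_-).$$
The function $F$ vanishes at both ends, has positive definite derivative, and has convex domain. So all four matrices are equal.

Thus the slice $\{t=t_+\}$ is a solution. By Lemma 1(a), the set $\{t=t_+\}$ is open and closed in $\operatorname{int}\Sigma$. So $t$ is constant on $\Sigma$, contradicting $\gamma>0$.

Choose the sign so that $w=\pm(t-t_0)$ is positive on $\operatorname{int}\Sigma$. Since $\Sigma$ is spacelike, $\pi:\Sigma\to M$ is a local diffeomorphism, possibly not injective. Extend $\Sigma$ by a thin outer collar on which $w<0$.

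Let $o$ be the circumcentre of $\pi(\Sigma)$, that is, the centre of the unique smallest closed ball containing it. In case 3, $\pi(\Sigma)$ lies in the open hemisphere centred at $o$. Fix any totally geodesic hypersurface of $M$ through $o$, and choose adapted coordinates in which it is $\{y_1=0\}$. Lift $y_1$ and $\partial_1$ by $\pi$, and let $\Phi_r$ be the local flow of $\partial_1$.

### Step 3. Reflection on the immersed domain

A *chord* is an orbit segment $\{\Phi_r(p):0\le r\le\ell\}\subset\Sigma$ such that
$$w(\Phi_r p)\ge w(p)=w(\Phi_\ell p)\qquad(0\le r\le\ell).$$
When $\ell=0$ we also require $\partial_1w(p)=0$.

The set of chords is nonempty, since it contains the maximum points of $w$. It is compact: $\ell$ is bounded, and Rolle's theorem handles limits with $\ell\to0$. Let $\lambda$ be the maximum over all chords of the midpoint coordinate $y_1(p)+\ell/2$.

We claim that
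$$\partial_1w<0\quad\text{on }\Sigma\cap\{y_1>\lambda\}. \tag{4}$$
By the choice of $\lambda$, $\partial_1w$ does not vanish there. If it were positive at some point, $w$ would keep increasing along the forward orbit. That orbit would stay in $\Sigma$ forever, which is impossible because $y_1$ is bounded on $\Sigma$.

Now let $q\in\Sigma$ with $y_1(q)>\lambda$, and follow its orbit backwards. By (4), $w$ first rises above $w(q)\ge0$. The orbit stays in $\Sigma$ as long as $w>w(q)$, so $w$ must return to the value $w(q)$. The first return gives a chord ending at $q$, whose length is at least $2(y_1(q)-\lambda)$. Hence
$$q^*:=\Phi_{-2(y_1(q)-\lambda)}(q)\in\Sigma,\qquad v(q):=w(q^*)-w(q)\ge0 .$$
The map $q\mapsto q^*$ is defined on $\Sigma\cap\{y_1\ge\lambda\}$. It is a local diffeomorphism covering the reflection in $\{y_1=\lambda\}$.

### Step 4. Symmetry

Take a chord with midpoint $\lambda$, and let $q$ be its final point. Either $y_1(q)>\lambda$ and $v(q)=0$, or $y_1(q)=\lambda$ and $\partial_1w(q)=0$.

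If $q$ is interior, apply Lemma 1(a) or (b), respectively. If $q\in\partial\Sigma$, then $w(q^*)=0$, so $q^*\in\partial\Sigma$ and Lemma 2 applies. In all cases $v$ has a zero in $\operatorname{int}\Sigma\cap\{y_1>\lambda\}$. By Lemma 1(a), it vanishes on a whole component $G$ of this set.

The set $\overline G\cup(\overline G)^*$ is compact. We check that its intersection with $\operatorname{int}\Sigma$ is open.

- For $q\in\overline G$ we have $w(q^*)=w(q)$, so $q$ is interior exactly when $q^*$ is. Off the mirror, the intersection is therefore the open set $G\cup G^*$.
- An interior point of $\overline G$ on the mirror has a ball neighbourhood with one open half in $G$ and the other in $G^*$.

By connectedness, $\Sigma=\overline G\cup(\overline G)^*$.

Thus the reflection preserves $\pi(\Sigma)$ and so fixes $o$. This gives $\lambda=0$. Also $\partial_1w(q^*)=-\partial_1w(q)$ on $\overline G$. Together with (4), this yields
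$$\partial_1w(p)=0\iff y_1(p)=0\qquad(p\in\Sigma). \tag{5}$$

### Step 5. Conclusion

Statement (5) holds for every totally geodesic hypersurface through $o$. Hence, wherever $\pi(p)\ne o$, the gradient $\nabla w$ is nonzero and radial with respect to $o$. In particular, a maximum point $p_0$ of $w$ lies over $o$.

Let $B_R(o)$ be the largest open ball that lifts to $\operatorname{int}\Sigma$ through $p_0$. The lift extends to the closed ball, and by maximality some point of its boundary sphere goes to $\partial\Sigma$. Since $w$ is constant on the lifted spheres, the whole boundary sphere goes to $\partial\Sigma$.

So the lifted open ball is open and closed in $\operatorname{int}\Sigma$. Thus $\Sigma$ is a radial graph over $\overline B_R(o)$, and it is a cap by Lemma 3. ∎

## 4. Proof of Theorem B

By Theorem A we may assume $\Sigma\not\subset U$. On $U$ we have $\langle x,a\rangle=e^t$ in the flat case. In the hyperbolic case, $x=\cosh t\,a+\sinh t\,y$ with $y\in\mathbb H^n\subset a^\perp$.

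### Step 1. $\Sigma$ is embedded and all its secants are spacelike

Let $b\in\mathbb R^{n+1,1}$ be a nonzero causal vector. The field $X_b=b-\langle x,b\rangle x$ on $Q_1$ is causal and nowhere zero. Each of its maximal integral curves meets the Cauchy hypersurface $\{x_0=0\}=\mathbb S^n$ exactly once. This defines a submersion $\pi_b:Q_1\to\mathbb S^n$.

The restriction of $\pi_b$ to $\Sigma$ is an immersion, since $\Sigma$ is spacelike. Its restriction to $P$ is injective, since distinct points of $P$ differ by a spacelike vector. So $\pi_b$ embeds each component $\Gamma$ of $\partial\Sigma$.

The hypersurface $\pi_b(\Gamma)$ divides $\mathbb S^n$ into two closed domains, and a collar of $\Gamma$ is mapped into one of them. Glue the other one to $\Sigma$ along $\Gamma$. Doing this for every $\Gamma$ gives a closed connected manifold with a local homeomorphism to $\mathbb S^n$. This map is a covering, hence a homeomorphism because $n\ge2$. Thus $\pi_b|_\Sigma$ is injective.

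Two points of $Q_1$ that differ by a multiple of $b$ lie on the same integral curve of $X_b$. Indeed, for timelike $b$ these curves are the sets on which the $b^\perp$-component of $x$ has a fixed direction. For null $b$, both points satisfy $\langle x,b\rangle=0$, and there $X_b=b$. Since $b$ was arbitrary, the claim follows.

### Step 2. $\Sigma\cap U$ is an exterior graph

By Step 1, $\pi$ is injective on $\Sigma\cap U$. It is also proper there. To see this, consider a sequence in $U$ that converges to a point of $\partial U$ and has bounded projection. No such sequence exists in the flat case. In the hyperbolic case its limit is $a$, and $a\notin\Sigma$ because $a$ is timelike separated from $\partial\Sigma$.

So $\Sigma\cap U$ is a graph $t=t_0-w$ over a closed smooth domain $\Omega\subset M\cong P$, with $\partial\Omega=\partial\Sigma$. The domain $\Omega$ is noncompact, because $\Sigma$ is connected and not contained in $U$. Since $\partial\Omega$ is compact and $n\ge2$, the set $D=M\setminus\Omega$ is nonempty, open and bounded.

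As $y\to\infty$ in $\Omega$, the graph approaches the horizon. Hence
$$w(y)\to w_\infty:=t_0-\inf I\in(0,\infty],\qquad\text{and}\qquad w<w_\infty\ \text{ on }\Omega. \tag{6}$$

### Step 3. Case 2 does not occur

We use a flux formula, equivalent to [MMY, Proposition 3.6]. Let $H$ be constant and let $b$ be timelike. Write $x_a=\langle x,a\rangle$, $\nu_b=\langle\nu,b\rangle$, and so on.

We have $\Delta x=-nx+H\nu$, $\nabla\nu_a=h\nabla x_a$ and $\nabla\nu_b=h\nabla x_b$. It follows that
$$W=(nx_a-H\nu_a)\nabla x_b-(nx_b-H\nu_b)\nabla x_a$$
is divergence free on $\Sigma$.

On $P$, let $x_a=\tau$ and $\ell=\sqrt{\tau^2-\langle a,a\rangle}$. Then $N=(\tau x-a)/\ell$ and $N_a=\ell$, and $P$ has principal curvature $\kappa=\tau/\ell\ge1$.

Let $\eta$ be the outward unit normal of $\Omega$ in $P$, and let $\mu$ be the outward conormal of $\Sigma$. Then $\eta_a=0$ and
$$\nu=CN+S\eta,\qquad \mu=SN+C\eta,$$
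where $C=\cosh\gamma$ and, in case 2, $S=-\sinh\gamma<0$. Substituting,
$$\langle W,\mu\rangle=\ell\big[(n\kappa C-H)\eta_b+nS\psi\big],\qquad \psi:=\langle\kappa N-x,b\rangle .$$

The vector $\kappa N-x$ is nonzero and causal. So, replacing $b$ by $-b$ if necessary, $\psi>0$ on $P$. Moreover $\Delta_Px_b=n\psi$, which gives $\int_{\partial\Sigma}\eta_b=-n\int_D\psi$. Since $\int_{\partial\Sigma}\langle W,\mu\rangle=0$, we obtain
$$(n\kappa C-H)\int_D\psi=S\int_{\partial\Sigma}\psi<0.$$
Thus $H>n\kappa$.

On the other hand, in case 2 the function $t$ attains an interior maximum $t_+>t_0$ on $\Sigma\cap U$, by (6). At that point $H\le n(f'/f)(t_+)\le n\kappa$, a contradiction.

From now on we are in case 1, so $w>0$ at interior points of $\Omega$ near $\partial\Omega$. We do not assume that $w>0$ elsewhere.

### Step 4. The mirrors

Any totally geodesic hypersurface of $P$ has the form $P\cap e^\perp$, with $e\perp a$ a unit spacelike vector. Fix one, and choose a future null vector $b$ orthogonal to $a$ and $e$. In the flat case take $b=-a$. Put
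$$e_\lambda=e+\lambda b,\qquad R_\lambda x=x-2\langle x,e_\lambda\rangle e_\lambda .$$

Each $R_\lambda$ is an isometry of $Q_1$ preserving the time orientation, $U$ and $t$. The function $y_1=-\langle x,e\rangle/\langle x,b\rangle$ is the first coordinate of an adapted system on $M$. In that system $R_\lambda$ acts by $y_1\mapsto2\lambda-y_1$.

Let $\Lambda$ be the set of $\lambda$ for which $e_\lambda$ is parallel to a secant or to a tangent vector of $\Sigma$. Distinct points $x,x'\in Q_1$ differ by a multiple of $e_\lambda$ exactly when $x'=R_\lambda x$.

The secant and tangent directions of $\Sigma$ form a compact subset of projective space. By Step 1 this subset does not contain $[b]=\lim_{|\lambda|\to\infty}[e_\lambda]$. So $\Lambda$ is compact. It is nonempty, because a $y_1$-line through $D$ meets $\partial\Omega$ at least twice.

From now on let $\lambda=\max\Lambda$ and $R=R_\lambda$. Write $p^*$ for the mirror image of $p\in M$. We use "right" for the direction of increasing $y_1$. Maximality implies:

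> (M) Two distinct points of $\Omega$ on one $y_1$-line with the same value of $w$ have midpoint coordinate at most $\lambda$. Also, $\partial_1w\neq0$ on $\Omega\cap\{y_1>\lambda\}$.

We draw three consequences.

**(a)** *If $q\in\Omega$ and $y_1(q)>\lambda$, then the ray to the right of $q$ lies in $\Omega$, and $\partial_1w>0$ on it.*

An interval of $D$ on this ray would have endpoints violating (M). So the ray lies in $\Omega$ and $\partial_1w\ne0$ on it. The sign follows from (6).

**(b)** *If $p\in\Omega$, $y_1(p)<\lambda$ and $w(p)\ge0$, then $p^*\in\Omega$ and $w(p^*)\ge w(p)$.*

Suppose not. Then either $p^*\in\Omega$ and $w(p^*)<w(p)$, or $p^*$ lies in an interval of $D$ at whose right endpoint $w=0$. In both cases, (a) and (6) give a point strictly to the right of $p^*$ where $w=w(p)$. This violates (M).

**(c)** *If $x$ and $Rx$ both lie in $\Sigma$ and one of them lies in $\partial\Sigma$, then so does the other.*

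We may assume they are distinct. Both lie in $P$, so they correspond to zeros $p,p^*$ of $w$ with $y_1(p)<\lambda<y_1(p^*)$. By (M), there is no zero of $w$ strictly between them. By (a), $\partial_1w(p^*)>0$.

If $p^*\in\partial\Omega$, the open segment from $p$ to $p^*$ therefore lies in $D$, so $p\in\partial\Omega$. If $p^*$ is interior, the open segment lies in $\Omega\cap\{w<0\}$. Then $p\notin\partial\Omega$, because $w\ge0$ near $\partial\Omega$.

### Step 5. $R\Sigma=\Sigma$

Let $\Sigma_+=\{x\in\operatorname{int}\Sigma:\langle x,e_\lambda\rangle>0\}$ and $Z=\{x\in\Sigma_+:Rx\in\Sigma\}$. The set $Z$ is closed in $\Sigma_+$. We show that it is open and nonempty.

Call $x\in\Sigma$ a *contact point* if either

- $\langle x,e_\lambda\rangle>0$ and $Rx\in\Sigma$, or
- $e_\lambda\in T_x\Sigma$.

In the second case $R$ fixes $x$ and preserves $T_x\Sigma$. A contact point exists because $\lambda\in\Lambda$.

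*Boundary contact.* Suppose $x\in\partial\Sigma$. By (b) and (c), Lemma 2 applies with the direction of $y_1$ reversed. So $Z\ne\emptyset$.

*Interior contact.* Suppose $x$ is interior, possibly outside $U$. Then $Rx$ is interior by (c). Use the global chart $Q_1=\mathbb R\times\mathbb S^n$. Near $x$, write $\Sigma$ and $R_{\lambda'}\Sigma$ as graphs of functions $T$ and $T_{\lambda'}$ over a fixed small coordinate cube, for $\lambda'$ near $\lambda$.

Let $G_{\lambda'}$ be the part of the cube over which $\langle\cdot,e_{\lambda'}\rangle>0$ on $\Sigma$. We can arrange that it is connected. In the first type of contact it is the whole cube. In the second type, $\langle\cdot,e_\lambda\rangle$ has nonzero differential on $\Sigma$ at $x$, and we take it as one of the coordinates.

For $\lambda'>\lambda$, the function $T_{\lambda'}-T$ has no zero in $G_{\lambda'}$, since $\lambda'\notin\Lambda$. So it has a constant sign there. Letting $\lambda'\downarrow\lambda$ along a subsequence, we find that $T_\lambda-T$ is everywhere $\ge0$ or everywhere $\le0$ on $G_\lambda$.

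In both types of contact, $T_\lambda-T$ and its gradient vanish at the point under $x$. Lemma 1 now shows that $Z\neq\emptyset$. Applied at each point of $Z$, the same argument with Lemma 1(a) shows that $Z$ is open.

Thus $Z$ contains a component $G$ of $\Sigma_+$. The compact set $\overline G\cup R\overline G$ lies in $\Sigma$. We check that its intersection with $\operatorname{int}\Sigma$ is open.

Off the mirror, this intersection is $G\cup RG$ by (c), which is open. At an interior point $x\in\overline G$ on the mirror, $[e_\lambda]$ is a limit of directions of secants shrinking to $x$, so $e_\lambda\in T_x\Sigma$. Orthogonal projection onto $T_x\Sigma$ is then a chart of $\Sigma$ that commutes with $R$. In this chart, one open half of a small ball about $x$ lies in $G$, so the other half lies in $RG$.

By connectedness, $\Sigma=\overline G\cup R\overline G$, and so $R\Sigma=\Sigma$.

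### Step 6. Conclusion

Let $o$ be the circumcentre of $\partial\Sigma$ in $P$. Apply Steps 4 and 5 to any $e$ with $o\in e^\perp$. The reflection $R$ preserves $\partial\Sigma$, so it fixes $o$, and hence $\lambda=0$.

These reflections generate the group $O(n)$ fixing $o$. So $\Sigma$ is $O(n)$-invariant, and $\partial\Sigma$ is a union of spheres about $o$. By (a), $\Omega$ is the exterior of one ball, so $\partial\Sigma$ is a single sphere.

The orbits in $\Sigma$ are $(n-1)$-spheres or isolated fixed points. Hence $\Sigma/O(n)$ is a compact interval whose endpoints are boundary spheres or fixed points. Exactly one endpoint is a boundary sphere, so $\Sigma$ is a rotationally symmetric ball. By Lemma 3 it is a cap. ∎

## 5. Proof of Theorem C

Up to isometry, $P=Q_1\cap\{x_0=\tau\}$ with $\tau\ge0$.

**The case $\tau>0$.** For $0<r<\tau$ put $s=\sqrt{1+r^2}$, and consider
$$x(\theta,\omega)=(r\cosh\theta,\ r\sinh\theta,\ s\,\omega),\qquad \omega\in\mathbb S^{n-1},\quad r\cosh\theta\le\tau .$$
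This is an embedded spacelike piece of the standard cylinder $\mathbb H^1\times\mathbb S^{n-1}$, lying in $\{x_0\le\tau\}$.

Its future normal is $\nu=(s\cosh\theta,\ s\sinh\theta,\ r\omega)$. Its principal curvatures are $s/r$, once, and $r/s$, with multiplicity $n-1$. So $H$ is constant and no point is umbilical. On both boundary components,
$$\cosh\gamma=\frac{\nu_0}{\sqrt{1+\tau^2}}=\frac{\tau\sqrt{1+r^2}}{r\sqrt{1+\tau^2}} .$$
This takes every value in $(1,\infty)$ as $r$ ranges over $(0,\tau)$.

**The case $\tau=0$.** Let $\theta$ be the signed distance from an equator of $\mathbb S^n$. For graphs $t=T(\theta)$, the equation $H=1$ is a regular second-order ODE near $(\theta,T,T')=(0,0,0)$. It is invariant under $\theta\mapsto-\theta$, and where $T'=0$ it reads
$$\frac{T''}{\cosh^2T}+n\tanh T=1.$$

The solution with $T(0)=-\varepsilon$ and $T'(0)=0$ is even. By continuous dependence on initial data, it satisfies $T''\ge\frac12$ on an interval about $0$ that is independent of small $\varepsilon$.

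So for small $\varepsilon>0$ it reaches $T=0$ at two points $\pm\theta_\varepsilon$, with opposite nonzero slopes. Its graph over $\{|\theta|\le\theta_\varepsilon\}$ is embedded, capillary and lies on one side of $P$. At $\theta=0$ it has the principal curvature $-\tanh\varepsilon\ne H/n$, so it is not totally umbilical. ∎

By [MMY, Theorem 1.1], all these examples are unstable. So the stability hypothesis in that theorem cannot be dropped for any round support.
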